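\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathscr E}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\text{\'et}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Zh}{\widehat{\Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
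\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Hyodo--Kato theory with polarizable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a polarization, which governs weights and monodromy in complex Hodge theory, does the same for Hyodo--Kato cohomology with coefficients. The answer is negative. We give a polarized variation of Hodge structure on a curve of genus two which has compatible pure \'etale, de Rham and crystalline realizations over $\Q_p$, and whose first cohomology violates the weight-monodromy property at exactly a prescribed finite set of primes. This set may contain $p$. For algebraic characters of a very general curve of genus two, we show that the weight-monodromy property characterizes those of geometric origin. Finally we construct a smooth proper rigid threefold which satisfies hard Lefschetz and Hodge symmetry but violates weight-monodromy in degree two.
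\end{abstract}

\maketitle

\section*{Introduction}

Let a polarizable variation of Hodge structure be given on a projective degeneration over a punctured disc. By the work of Schmid, Zucker and Saito \cite{Sa}, the weight filtration on the limit of its cohomology is the monodromy filtration, up to a shift. This is a basic reason why polarizable variations are the right pure coefficients in Hodge theory. This article concerns the $p$-adic counterpart of that statement.

We begin with what is known. Call a $(\varphi,N)$-module or a Weil--Deligne representation \emph{monodromy-pure of weight $w$} if, for every $j$, the Frobenius eigenvalues on the $j$-th graded piece of the monodromy filtration are Weil numbers of weight $w+j$. The weight-monodromy conjecture of Deligne and Jannsen predicts that the $\ell$-adic and Hyodo--Kato cohomology of a smooth projective variety over a $p$-adic field are monodromy-pure of weight $w$ in degree $w$. It is known, for example, in degrees at most two and for complete intersections in toric varieties \cite{Sc1,BKV}. It is open in general.

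Yamada \cite{Y} defined Hyodo--Kato cohomology with coefficients in log overconvergent $F$-isocrystals. He introduced syntomic coefficients, in the unipotent case, as an analogue of variations of mixed Hodge structure. The last remark of \cite[\S6]{Y} observes that semistable reduction produces non-constant pure coefficients. One would like to know which pure coefficients have monodromy-pure cohomology.

Purity of the coefficient is not enough. Chiarellotto, Coleman, Di Proietto and Iovita \cite{CCDI} found unipotent $F$-isocrystals for which the invariant cycles theorem fails. Lu and Zheng \cite{LZ} gave monodromy-pure perverse sheaves on a nodal curve whose cohomology is not monodromy-pure. Semisimplicity is not enough either: Esnault and Kerz report a counterexample of Mochizuki, which shows that arithmeticity cannot be dropped from their Conjecture 9.7 in \cite{EK}.

It is then natural to require that the coefficient also underlie a polarized variation of Hodge structure, compatibly with its other realizations. Our main result shows that this does not help. Throughout, $p$ is an odd prime.

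\begin{theorem}[Theorem \ref{thm:main}]
Let $C$ be a very general complex curve of genus two. Let $u\in\mathrm{SO}_2(\Z[1/r])$ have infinite order, for instance $u=\frac15\left(\begin{smallmatrix}3&-4\\4&3\end{smallmatrix}\right)$. Let $\V$ be the polarized variation of type $(0,0)$ with monodromy $u^\eta$, where $\eta\colon\pi_1(C(\C))\to\Z$ is a surjection. Suppose that $p\nmid r$, and let $\Sigma$ be a finite set of primes not dividing $r$.

Then, for a suitable isomorphism $\Qpb\cong\C$, the curve $C$ has a strictly semistable model $\cX$ over $\Z_p$ with the following properties.
\begin{enumerate}
\item \textup{(Realizations).} The variation $\V$ has lisse $\ell$-adic realizations on $\cX$ for all $\ell\nmid r$. It has an $F$-isocrystal realization whose de Rham bundle becomes $\V\otimes\cO_C$ over $\C$.
\item \textup{(Purity).} In every realization, Frobenius acts trivially at all closed points of the special fiber.
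\item \textup{(Cohomology).} The first cohomology, $\ell$-adic for $\ell\ne p$ and Hyodo--Kato for $\ell=p$, has Frobenius eigenvalues $1,1,p,p$. It is monodromy-pure of weight one if $\ell\notin\Sigma$, and it has $N=0$ if $\ell\in\Sigma$.
\end{enumerate}
\end{theorem}

Thus both weight-monodromy and independence of $\ell$ fail for polarizable coefficients. In rank one the phenomenon is general, and it gives a criterion for geometric origin.

\begin{theorem}[Theorem \ref{thm:criterion}]
Let $C$ be a very general complex curve of genus two, and let $\psi$ be a character of $\pi_1(C(\C))$ with algebraic values. Then $\psi$ has finite order if and only if every pure $\ell$-adic realization of $\psi$, for $\ell\ne p$ and on every strictly semistable model of $C$ over $\Z_p$, has monodromy-pure first cohomology.
\end{theorem}

The same computation has a consequence for constant coefficients. The Hopf surface violates weight-monodromy, and so do the non-formal surfaces of Petrov and Zavyalov \cite{PZ}. These spaces also violate hard Lefschetz. We show that the first failure can occur without the second.

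\begin{theorem}[Theorem \ref{thm:rigid}]
There is a smooth proper rigid threefold over $\Q_p$ which satisfies Hodge symmetry and carries a line bundle satisfying hard Lefschetz, but whose second $\ell$-adic cohomology is not monodromy-pure of weight two for any $\ell\ne p$.
\end{theorem}

These results fall short of the weight-monodromy conjecture itself. We prove no new case of it, and we do not disprove it: $\V$ has no $\Z$-lattice, so it is not of geometric origin. What we show is that certain natural hypotheses cannot imply it.

The description of $N$ by the dual graph goes back to Grothendieck \cite{SGA7} and, with $p$-adic coefficients, to Coleman and Iovita \cite{CI}. As recalled above, the possibility that pure coefficients have impure cohomology is also known. The new point is Proposition \ref{prop:transport}, which gives a coefficient defined by the dual graph a polarized Hodge realization, matching the \'etale and de Rham realizations at the same time. The idea of moving local systems by discontinuous automorphisms of $\C$ appears in the weakly arithmetic local systems of de Jong and Esnault \cite{dJE}.

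The article is arranged as follows. Part \ref{part:1} treats the special fiber. In \S\ref{sec:graph} we study local systems on graphs, and in \S\ref{sec:coh} we compute the cohomology of the coefficients they define. Part \ref{part:2} treats the generic fiber. In \S\ref{sec:generic} and \S\ref{sec:models} we compare flat line bundles on complex and $p$-adic curves. The first two theorems are proved in \S\ref{sec:pol}, and the third in \S\ref{sec:rigid}.

\part{The special fiber: cohomology with locally constant coefficients}\label{part:1}

In this part we reduce the weight-monodromy property for certain coefficients to the non-vanishing of one explicit expression.

\section{Local systems on graphs}\label{sec:graph}

Let $G$ be a finite connected simple graph. Orient its edges, and write $s(e)$ and $t(e)$ for the source and target of $e$. Let $\LL$ be a local system of finite-dimensional vector spaces on $G$, over a field of characteristic zero. Put $C^0=\bigoplus_v\LL_v$ and $C^1=\bigoplus_e\LL_e$. Using the isomorphisms $\LL_v\cong\LL_e$ for $v\in e$, define $\delta\colon C^0\to C^1$ and $\partial\colon C^1\to C^0$ by
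\[
(\delta f)_e=f_{t(e)}-f_{s(e)},\qquad (\partial a)_v=\sum_{t(e)=v}a_e-\sum_{s(e)=v}a_e .
\]
Then $H^0(G,\LL)=\Ker\delta$, $H^1(G,\LL)=\Coker\delta$, $H_1(G,\LL)=\Ker\partial$ and $H_0(G,\LL)=\Coker\partial$. The identity of $C^1$ induces a map
\[
\nu\colon H_1(G,\LL)\longrightarrow H^1(G,\LL).
\]

For $n_1,n_2\ge3$, let $G(n_1,n_2)$ be the union of two cycles of lengths $n_1$ and $n_2$ with a single common vertex $o$. Its fundamental group is free on the two cycles $\gamma_1,\gamma_2$.

\begin{lemma}\label{lem:graph}
Let $\LL$ have rank one on $G(n_1,n_2)$, with monodromy $(x_1,x_2)\ne(1,1)$ along $(\gamma_1,\gamma_2)$. Then $H^0=H_0=0$, and $H^1$ and $H_1$ have dimension one. Moreover $\nu=0$ if and only if
\begin{equation}\label{eq:D}
\frac{x_1+x_1^{-1}-2}{n_1}+\frac{x_2+x_2^{-1}-2}{n_2}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The groups $H^0$ and $H_0$ are the invariants and coinvariants of a nontrivial character, so they vanish. The graph has one more edge than vertices, which gives the dimensions.

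Since $\delta$ is injective, $\nu=0$ if and only if $\partial\delta f=0$ for some $f\ne0$. At a vertex other than $o$, this equation says that $f$ is the mean of its two neighboring values. Hence, in a flat frame along each cycle, $f$ is an arithmetic progression, and it is determined by $c=f_o$. Its values at the two neighbors of $o$ on the $i$-th cycle, transported to $o$, are
\[
c+\frac{(x_i-1)c}{n_i}\qquad\text{and}\qquad c+\frac{(x_i^{-1}-1)c}{n_i}.
\]
For $c\ne0$, the remaining equation at $o$ is therefore \eqref{eq:D}.
\end{proof}

If $x_1$ and $x_2$ are complex numbers of absolute value one, both terms in \eqref{eq:D} are non-positive, so the equation has no nontrivial solution. It does have solutions in the $\ell$-adic closure of a unitary group.

\begin{lemma}\label{lem:solve}
Let $\Sigma$ be a finite set of primes. For $\ell\in\Sigma$, let $u_\ell\in\mathrm{SL}_2(\Z_\ell)$ be semisimple of infinite order. Then there are integers $a,d\ge1$ and elements $m_\ell\in1+a\Z_\ell$ for $\ell\in\Sigma$ with the following property. Every $m\in1+a\Zh$ with these components satisfies
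\begin{equation}\label{eq:trace}
d\,(\tr u_\ell-2)+(\tr u_\ell^m-2)=0\qquad(\ell\in\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Choose $a$ with $u_\ell^a\equiv1\bmod\ell^2$ for all $\ell\in\Sigma$. For $m=1+az$ we have $\tr u_\ell^m=h_\ell(z_\ell)$, where
\[
h_\ell\colon\Z_\ell\to\Z_\ell,\qquad h_\ell(z)=\tr\bigl(u_\ell\exp(z\log u_\ell^a)\bigr).
\]
An eigenvalue $x$ of $u_\ell$ is not a root of unity, so $h_\ell'(0)=a(x-x^{-1})\log x\ne0$. Thus the image of $h_\ell$ contains a neighborhood of $\tr u_\ell$. It contains $2-d(\tr u_\ell-2)$ as soon as $d$ is close enough to $-1$ in $\Z_\ell$. By the Chinese remainder theorem, one positive integer $d$ works for all $\ell\in\Sigma$.
\end{proof}

\section{Hyodo--Kato and $\ell$-adic cohomology}\label{sec:coh}

Let $\cX$ be a projective strictly semistable curve over $\Z_p$, with generic fiber $X$ and special fiber $Y$. We say that $\cX$ is \emph{of type $G$} if $Y$ is a union of copies of $\mathbb P^1_{\F_p}$ meeting at rational points, with dual graph $G$. We assume this in the present section.

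A finite covering of $G$ defines a finite \'etale covering of $Y$, and hence of $\cX$. A connected covering of $G$ gives a semistable curve with geometrically connected fibers. We thus obtain a homomorphism $\pi_1^\et(\cX)\to\widehat\pi_1(G)$ whose restriction to $\pi_1^\et(X_{\Qpb})$ is surjective.

Let $F$ be a finite extension of $\Q_\ell$. Let $\LL$ be a local system of $F$-vector spaces on $G$ which admits a lattice. It defines a lisse sheaf on $\cX$, again denoted by $\LL$. This sheaf is constant on each component of $Y$, so Frobenius acts trivially at every closed point.

We may also regard $\LL$ as a Zariski locally constant sheaf on $Y$. If $\ell=p$, tensoring it over $\Q_p$ with the unit object gives a log overconvergent $F$-isocrystal $\sE$ on $Y$ over $W^\varnothing$, in the sense of \cite{Y}. Its de Rham bundle $\sE_\dR$ is the flat bundle $\LL\otimes_{\Q_p}\cO$, formed on the $p$-adic completion of $\cX$. We put
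\[
H(\LL)=\begin{cases}H^1_\et(X_{\Qpb},\LL)&(\ell\ne p),\\ H^1_\HK(Y,\sE)&(\ell=p).\end{cases}
\]

\begin{proposition}\label{prop:coh}
Assume that $H^0(G,\LL)=H_0(G,\LL)=0$. There is a Frobenius-equivariant exact sequence
\[
0\to H^1(G,\LL)\xrightarrow{\ i\ }H(\LL)\xrightarrow{\ \mathrm{res}\ }H_1(G,\LL)(-1)\to0,
\]
and $N=\pm\, i\circ\nu\circ\mathrm{res}$.
\end{proposition}

\begin{proof}
Suppose first that $\ell\ne p$, and put $\overline Y=Y_{\overline\F_p}$. The sequence of vanishing cycles reads
\[
0\to H^1(\overline Y,\LL)\to H(\LL)\to\bigoplus_e\LL_e(-1)\to H^2(\overline Y,\LL)=\bigoplus_v\LL_v(-1).
\]
The components are rational, so the first group is $H^1(G,\LL)$. The last map is a sum of local maps at the nodes, where $\LL$ is constant. It is therefore $\pm\partial$, as for constant coefficients.

For $\sigma$ in the inertia group, $\sigma-1$ is the composite of $\mathrm{res}$, the local variations $\LL_e(-1)\to H^1_e(\overline Y,\LL)=\LL_e$, and the natural map to $H(\LL)$. The local equation at each node is $xy=p$. By the Picard--Lefschetz formula \cite[Exp.~XIII, XV]{SGA7}, each variation is multiplication by the tame character of $\sigma$, up to a common sign. This gives the formula for $N$.

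Now let $\ell=p$. Log deformations of curves are unobstructed. Hence $Y$ lifts to a projective log curve over $\Z_p[[s]]$ with local equations $xy=s$. Set $s=0$ and invert $p$. We obtain a nodal curve $\cY$ over $\Q_p$ with components $\cY_v\cong\mathbb P^1$ and dual graph $G$. Let $\omega^\bullet=[\cO\to\omega]$ be its relative log de Rham complex. Let $\widetilde\omega^\bullet$ be the absolute one, which contains $d\log s$.

By \cite[Theorem 4.7(3) and Remark 4.8]{Y}, Hyodo--Kato cohomology with unipotent coefficients maps isomorphically onto log rigid cohomology over $W^0$, compatibly with $\varphi$ and $N$. The comparison map is defined locally, so it is an isomorphism for the Zariski locally constant object $\sE$ as well. By GAGA we get
\[
H(\LL)=H^1(\cY,\LL\otimes\omega^\bullet).
\]
Up to sign, $N$ is the connecting map obtained by tensoring $\LL$ with
\[
0\to\omega^\bullet[-1]\xrightarrow{d\log s\,\wedge}\widetilde\omega^\bullet\to\omega^\bullet\to0 .
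\]

Normalization gives $H^j(\cY,\LL\otimes\cO)=H^j(G,\LL)$. Residues give $H^j(\cY,\LL\otimes\omega)=H_{1-j}(G,\LL)$. The inclusion $\LL\to\LL\otimes\omega^\bullet$ induces a map $i$, which splits the projection $H(\LL)\to H^1(\cY,\LL\otimes\cO)$. Hence
\[
H(\LL)=i\bigl(H^1(G,\LL)\bigr)\oplus H^0(\cY,\LL\otimes\omega).
\]
The first summand comes from the Zariski cohomology of $Y$, so $\varphi$ fixes it. It is killed by $N$, because $\LL\to\LL\otimes\omega^\bullet$ lifts to $\LL\otimes\widetilde\omega^\bullet$.

The map $\mathrm{res}$ is restriction to the nodes with their induced log structures. It kills the first summand and identifies the second with $H_1(G,\LL)$. Frobenius multiplies $d\log x$ at a node by $p$, so we obtain the exact sequence. The relation $N\varphi=p\varphi N$ shows that $N$ takes values in the first summand.

It remains to compute the connecting map $H^0(\cY,\LL\otimes\omega)\to H^1(\cY,\LL\otimes\cO)$ of
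\[
0\to\cO\to\widetilde\omega^1\to\omega\to0.
\]
On $\cY_v$ this sequence is split by the differentials of $\cY_v$ with logarithmic poles at the nodes. Let $\alpha$ be a section of $\LL\otimes\omega$, with residues $a_e$ and $-a_e$ on the two branches at $e$. Its lifts to these branches have values $a_e\,d\log x$ and $-a_e\,d\log y$ at $e$. Their difference is $a_e\,d\log s$. So the connecting map sends $\alpha$ to the class of the cochain $\pm(a_e)_e$, as required.
\end{proof}

Together with Lemma \ref{lem:graph}, this gives the following.

\begin{corollary}\label{cor:pure}
Let $\cX$ be of type $G(n_1,n_2)$, and let $\LL$ have rank one with monodromy $(x_1,x_2)\ne(1,1)$. Then $H(\LL)$ has dimension two over $F$, with Frobenius eigenvalues $1$ and $p$. If \eqref{eq:D} holds, then $N=0$. Otherwise $H(\LL)$ is monodromy-pure of weight one.
\end{corollary}

\part{The generic fiber: Hodge realizations and the failure of purity}\label{part:2}

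In this part we show that the coefficients of Part \ref{part:1} can be given polarized Hodge realizations. The method is to realize a complex flat bundle and a $p$-adic one as the generic point of the same variety over $\Q$.

\section{Flat line bundles on the generic curve}\label{sec:generic}

Let $B\subset\mathbb A^7_\Q$ be the space of separable polynomials $f$ of degree six. It carries the family of genus two curves $y^2=f(x)$. Let $M\to B$ be the relative moduli space of line bundles with connection. This is the universal vector extension of the relative Jacobian \cite{MM}. In particular $M$ is smooth and geometrically irreducible over $\Q$. We use three standard facts.

\begin{enumerate}
\item[(a)] The monodromy group of the family is $\mathrm{Sp}_4(\Z)$. Indeed, the generators of the braid group act by the Dehn twists in a chain of five curves, and these generate the mapping class group \cite{FM}.
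\item[(b)] The points of $B(\C)$ with simple Jacobian are dense.
\item[(c)] No proper algebraic subgroup of the universal vector extension of an abelian variety $J$ surjects onto $J$. The quotient by such a subgroup would give a nonzero split pushout of the universal extension.
\end{enumerate}

Let $\widetilde B$ be the universal covering of $B(\C)$. Let $\psi\colon H_1(C,\Z)\to\C^\times$ be a character on one fiber $C$. The flat bundles with monodromy $\psi$ define a holomorphic map $s_\psi\colon\widetilde B\to M(\C)$.

\begin{lemma}\label{lem:dense}
If $\psi$ has infinite order, the image of $s_\psi$ is Zariski dense in $M_\C$.
\end{lemma}

\begin{proof}
Let $Z$ be the Zariski closure. By (b), it suffices to show that $Z_b=M_b$ when the Jacobian $J$ of the fiber at $b$ is simple. We may assume that this fiber is $C$.

Choose $c\in H_1(C,\Z)$ with $\psi(c)=e^{2\pi iz}$ and $z\notin\Q$. Put $c^*=\langle\,\cdot\,,c\rangle\in H^1(C,\Z)$, and let $\tau$ be the transvection $a\mapsto a+c^*(a)c$. Then
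\[
\psi\circ\tau^n=\psi\,\xi^n,\qquad\text{where }\xi=\exp(2\pi i\,z\,c^*).
\]
By (a), all these points lie in $Z_b$.

The image of $\xi$ in $J=H^1(C,\cO)/H^1(C,\Z)$ is $\pm zc^*$. Suppose that it is torsion. Then the complex line through $c^*$ meets the lattice in a subgroup of rank two, and so defines an elliptic curve in $J$. This contradicts simplicity.

Hence the Zariski closure of $\xi^\Z$ maps onto an infinite algebraic subgroup of $J$, which must be $J$. By (c), this closure is $M_b$. Therefore $Z_b=M_b$.
\end{proof}

\begin{definition}
A pair $(C,\psi)$ is \emph{generic} if it is represented by a complex point of $M$ lying over the generic point of the $\Q$-scheme $M$. A curve $C$ of genus two is \emph{very general} if $(C,\psi)$ is generic for every character $\psi$ of infinite order with algebraic values.
\end{definition}

There are countably many such characters, and countably many closed subsets of $M$. By Lemma \ref{lem:dense}, every point of $\widetilde B$ outside a countable union of proper analytic subsets gives a very general curve.

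\section{Construction of $p$-adic models}\label{sec:models}

Fix $G=G(n_1,n_2)$ and a finite extension $F\subset\Qpb$ of $\Q_p$. Let $\chi\colon\pi_1(G)\to\cO_F^\times$ be a character, with associated local system $\LL_\chi$. For a curve $\cX$ of type $G$, let $\cL_\chi$ be the flat line bundle $\LL_\chi\otimes_F\cO$ on $X_F$.

\begin{proposition}\label{prop:pgeneric}
If $\chi$ has infinite order, there is a curve $\cX$ of type $G$ such that $(X_F,\cL_\chi)$ is represented by an $F$-point of $M$ lying over the generic point.
\end{proposition}

\begin{proof}
We first construct a family of curves of type $G$. Choose an integer $c\not\equiv0,4\bmod p$ and an integer $n>\max(n_1,n_2)$. Put
\begin{align*}
f_0&=(x^2-p^{n_1})\bigl((x-1)^2-p^{n_2}\bigr)\bigl(1+cx(x-1)\bigr),\\
f_t&=f_0+p^n(t_0+t_1x+\dots+t_6x^6).
\end{align*}
Let $\mathcal C$ be the projective curve $y^2=f_t(x)$ over $R=\cO_F\langle t_0,\dots,t_6\rangle$. Modulo $p$ it is a constant family. Its fiber $Y_0$ is an irreducible rational curve over $\F_p$ with two split nodes.

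For $t\in\Z_p^7$, the nodes have thickness $n_1$ and $n_2$. Indeed, by Hensel's lemma the corresponding quadratic factors of $f_t$ are congruent modulo $p^n$ to those of $f_0$. The minimal regular model $\cX_t$ is thus of type $G$.

The coverings of $G$ define \'etale coverings of $Y_0$, and hence of $\mathcal C/p^j$ for each $j$. So $\chi$ defines a line bundle on $\mathcal C/p^j$, with an integrable connection relative to $\cO_F/p^j$. A connection is a splitting of the Atiyah sequence, so Grothendieck's existence theorem applies to it. We obtain a line bundle $\cL$ on $\mathcal C$ with a connection relative to $R$, and therefore a morphism
\[
s\colon\Spec R[1/p]\longrightarrow M .
\]
Its value at $t\in\Z_p^7$ represents $(X_{t,F},\cL_\chi)$.

The ring $R_j=R/(t_0,\dots,t_6)^j$ is finite over $\cO_F$. By the existence theorem again, the connection on $\cL|_{\mathcal C_{R_j}}$ extends to an integrable connection relative to $\cO_F$.

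We claim that $s$ is dominant. Choose any embedding $F\to\C$, and let $\psi$ be the monodromy of the complex flat bundle obtained from $s(0)$. A horizontal section of $\cL_\chi^{\otimes k}$ is constant, in a flat frame, on the tube of each component of the special fiber. It therefore gives a global section of $\LL_\chi^{\otimes k}$ on $G$, which is zero for $k\ne0$. So $\psi$ has infinite order.

The complex space attached to $\mathcal C_{R_j}$ is locally the product of a disc with $\Spec\C[t]/(t)^j$. It satisfies the Poincar\'e lemma, as one sees by contracting with the Euler vector field in $t$. A line bundle with integrable connection on it is therefore given by a local system. For $\cL$ this local system is $\psi$. Hence $s$ and $s_\psi$ have the same Taylor expansion at $f_0$.

Suppose that the image of $s$ lies in a closed subscheme $Z\subset M$. Since $R[1/p]$ is reduced, $s$ factors through $Z$. Then the germ of $s_\psi$ lies in $Z(\C)$, and by analytic continuation so does its whole image. Lemma \ref{lem:dense} gives $Z=M$, which proves the claim.

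For each proper closed subset $Z\subset M$, the set of $t\in\Z_p^7$ with $s(t)\in Z$ now lies in the zero set of a nonzero element of $R$. Such a zero set is closed and nowhere dense in $\Z_p^7$. There are countably many $Z$, so Baire's theorem gives a point $t$ outside all of these sets.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $(C,\psi)$ be generic, and let $\chi$ have infinite order. Let
\[
\eta\colon\pi_1^\et(C)\to\Zh\qquad\text{and}\qquad\theta\colon\widehat\pi_1(G)\to\Zh
\]
be continuous surjections. Then there are a curve $\cX$ of type $G$, an isomorphism $\iota\colon\Qpb\to\C$, and an isomorphism $X\otimes_\iota\C\cong C$ such that
\begin{enumerate}
\item the pullback of $\theta$ to $\pi_1^\et(C)$ is $\eta$;
\item the flat line bundle $\cL_\chi\otimes_{F,\iota}\C$ has monodromy $\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of the function field $\Q(M)$, and let $C_\Omega$ be the tautological curve over it. Take $\cX$ as in Proposition \ref{prop:pgeneric}. The pairs $(X_F,\cL_\chi)$ and $(C,\psi)$ define embeddings of $\Q(M)$. Extend them to
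\[
j_p\colon\Omega\to\Qpb,\qquad j_\infty\colon\Omega\to\C .
\]
These identify $H^1(X_{\Qpb},\Zh)$ and $H^1(C,\Zh)$ with $H=H^1(C_\Omega,\Zh)$. The group $\pi_1^\et(X_{\Qpb})$ surjects onto $\widehat\pi_1(G)$. Hence both $\theta$ and $\eta$ define unimodular vectors of $H$.

The variety $M$ is normal, and $M\to B$ has a section. By (a), the image of $\mathrm{Gal}(\Omega/\overline\Q(M))$ in $\mathrm{GL}(H)$ is therefore $\mathrm{Sp}_4(\Zh)$. This group is transitive on unimodular vectors. After composing $j_\infty$ with an element of the Galois group, we may assume that $\theta$ and $\eta$ define the same vector. This does not change $j_\infty$ on $\Q(M)$.

The fields $\Qpb$ and $\C$ are algebraically closed, and they have the same transcendence degree over the countable field $\Omega$. So there is an isomorphism $\iota$ with $\iota\circ j_p=j_\infty$. It satisfies (1) by the choice of $j_\infty$. It satisfies (2) because the two flat bundles define the same complex point of $M$.
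\end{proof}

\section{Polarizable coefficients}\label{sec:pol}

A \emph{model} of a complex curve $C$ consists of a projective strictly semistable curve $\cX$ over $\Z_p$, an isomorphism $\iota\colon\Qpb\cong\C$, and an isomorphism $X\otimes_\iota\C\cong C$.

\begin{definition}
Let $\V$ be a polarized variation of Hodge structure of type $(0,0)$ on $C$, with coefficients in $\Z[1/r]$, where $p\nmid r$. A \emph{pure model} of $(C,\V)$ is a model of $C$ together with the following data.
\begin{enumerate}
\item For each prime $\ell\nmid r$, a lisse $\Z_\ell$-sheaf $\V_\ell$ on $\cX$ with a symmetric form, and an isometry of its pullback to $C$ with $\V\otimes\Z_\ell$.
\item A log overconvergent $F$-isocrystal $\sE$ on $Y$ whose de Rham bundle is the flat bundle $\V_p\otimes\cO$, with Hodge filtration concentrated in degree zero.
\item A horizontal isometry $\sE_\dR\otimes_\iota\C\cong\V\otimes\cO_C$.
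\end{enumerate}
We require that all $\V_\ell$ and $\sE$ restrict to direct sums of the unit object at every closed point of $Y$.
\end{definition}

For a pure model, put $H_\ell=H^1_\et(X_{\Qpb},\V_\ell\otimes\Q_\ell)$ if $\ell\ne p$, and $H_p=H^1_\HK(Y,\sE)$.

\begin{theorem}\label{thm:main}
Let $C$ be a very general curve of genus two, $\eta\colon\pi_1(C(\C))\to\Z$ a surjection, and $u\in\mathrm{SO}_2(\Z[1/r])$ an element of infinite order. Let $\V$ be the local system $\Z[1/r]^2$ with monodromy $u^\eta$, polarized by the standard form. Suppose that $p\nmid r$, and let $\Sigma$ be a finite set of primes not dividing $r$.

Then $(C,\V)$ has a pure model such that, for every $\ell\nmid r$, the space $H_\ell$ has dimension four and Frobenius eigenvalues $1,1,p,p$. It is monodromy-pure of weight one for $\ell\notin\Sigma$, and it has $N=0$ for $\ell\in\Sigma$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:solve} with $u_\ell=u$. We obtain $a$, $d$, and $m_\ell$ for $\ell\in\Sigma$.

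Let $\ell\nmid r$ lie outside $\Sigma$, and let $x\in\overline\Q_\ell$ be an eigenvalue of $u$. If \eqref{eq:trace} holds at $\ell$ for some $m\in\Zh$, then $x^m$ is a root of a quadratic polynomial which does not depend on $m$. We have $\log x^m=m_\ell\log x$ and $\log x\ne0$, so at most two values of $m_\ell$ are possible. Choose $m_\ell\in1+a\Z_\ell$ different from these. For $\ell\mid r$, put $m_\ell=1$. The resulting $m\in1+a\Zh$ satisfies \eqref{eq:trace} at a prime $\ell\nmid r$ exactly when $\ell\in\Sigma$.

Let $G=G(3,3d)$. Define a surjection $\theta\colon\widehat\pi_1(G)\to\Zh$ by
\[
\theta(\gamma_1)=1,\qquad\theta(\gamma_2)=m.
\]
Over $\C$, the representation $u^\eta$ splits as $\psi\oplus\psi^{-1}$. Over $F=\Q_p(\sqrt{-1})$, the representation $u^\theta$ splits as $\chi\oplus\chi^{-1}$. Both $\psi$ and $\chi$ have infinite order, and $(C,\psi)$ is generic. Let $(\cX,\iota)$ be the model given by Proposition \ref{prop:transport}.

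Let $\V_\ell$ be the lisse sheaf on $\cX$ defined by $u^\theta\colon\widehat\pi_1(G)\to\mathrm{SO}_2(\Z_\ell)$. Let $\sE$ be the $F$-isocrystal attached to $\V_p\otimes\Q_p$ in \S\ref{sec:coh}. These objects are constant on each component of $Y$.

By part (1) of the proposition, $\V_\ell$ pulls back to $\V\otimes\Z_\ell$. By part (2), $\cL_\chi$ becomes isomorphic over $\C$ to the flat bundle of $\psi$. On both sides the form puts the two summands in duality. So this isomorphism and its inverse transpose give a horizontal isometry $\sE_\dR\otimes_\iota\C\cong\V\otimes\cO_C$. We have constructed a pure model.

Over $\Q_\ell(\sqrt{-1})$, the sheaf $\V_\ell$ is the sum of two sheaves of rank one, with monodromy $(x,x^m)$ and $(x^{-1},x^{-m})$. For each of them, equation \eqref{eq:D} with $(n_1,n_2)=(3,3d)$ is equivalent to \eqref{eq:trace} at $\ell$. The assertion now follows from Corollary \ref{cor:pure}.
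\end{proof}

\begin{remark}
On the generic fiber, all of Saito's theory applies to $\V$ and to its pullbacks and tensor powers. This includes the decomposition theorem and the Hodge--Riemann relations. On the special fiber, the nearby cycles of $\V_\ell$ for $\ell\ne p$ are locally a sum of copies of those of the constant sheaf, so they are monodromy-pure. The theorem shows that these properties together do not imply monodromy-purity of the cohomology.
\end{remark}

Next we consider arbitrary characters. Those of geometric origin are the ones of finite order.

\begin{theorem}\label{thm:criterion}
Let $C$ be a very general curve of genus two, $E\subset\C$ a number field, and $\psi\colon\pi_1(C(\C))\to E^\times$ a character. The following conditions are equivalent.
\begin{enumerate}
\item The character $\psi$ has finite order.
\item Let $\ell\ne p$, let $\lambda\colon E\to\overline\Q_\ell$ be an embedding, and let $\cX$ be a model of $C$. Let $\LL$ be a lisse $\overline\Q_\ell$-sheaf on $\cX$ which is pure of weight zero on $Y$ and has monodromy $\lambda\circ\psi$ on $C$. Then $H^1_\et(X_{\Qpb},\LL)$ is monodromy-pure of weight one.
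\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\psi^n=1$. The map $\pi_1^\et(X_{\Qpb})\to\pi_1^\et(\overline Y)$ is surjective. Hence $\LL^{\otimes n}$ comes from an unramified character of the Galois group, which has weight zero. Twisting by the inverse of an $n$-th root of this character, we may assume that $\LL$ has finite order. Its cohomology is then a direct summand of that of a finite \'etale covering of $X$. So (2) follows from Grothendieck's theorem that the first cohomology of a smooth projective curve is monodromy-pure \cite[Exp.~IX]{SGA7}.

Suppose now that $\psi$ has infinite order. Choose an odd prime $\ell\ne p$ and an embedding $\lambda\colon E\to\Q_\ell$ under which the values of $\psi$ are units. Then $\lambda\circ\psi$ extends to $\pi_1^\et(C)$, and its image is an infinite closed subgroup of the procyclic group $\Z_\ell^\times$. Let $x$ be a topological generator of the image.

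A surjection from $\Zh^4$ onto a quotient of $\Zh$ lifts, prime by prime, to a surjection onto $\Zh$. Thus $\lambda\circ\psi=x^\eta$ for some surjection $\eta\colon\pi_1^\et(C)\to\Zh$.

Apply Lemma \ref{lem:solve} to $\Sigma=\{\ell\}$ and $\mathrm{diag}(x,x^{-1})$, to obtain $d$ and $m$. Define $\theta$ on $G(3,3d)$ as in the previous proof. Apply Proposition \ref{prop:transport} with any $\chi$ of infinite order. On the resulting model, the sheaf defined by $x^\theta$ is pure of weight zero and has monodromy $\lambda\circ\psi$ on $C$. By Corollary \ref{cor:pure}, its cohomology has weights $0$ and $2$, and $N=0$. So (2) fails.
\end{proof}

\section{A threefold with constant coefficients}\label{sec:rigid}

If we give up the polarization, we can solve \eqref{eq:D} with integral matrices. The coefficient is then realized in a proper family.

\begin{theorem}\label{thm:rigid}
There are a smooth proper rigid threefold $Z$ over $\Q_p$ and a line bundle on $Z$ with the following properties.
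\begin{enumerate}
\item For every prime $\ell$, the first Chern class of the line bundle satisfies hard Lefschetz on $H^*_\et(Z_{\C_p},\Q_\ell)$.
\item The Hodge numbers of $Z$ satisfy $h^{a,b}=h^{b,a}$.
\item For $\ell\ne p$, the representation $H^2_\et(Z_{\C_p},\Q_\ell)$ has a nonzero direct summand with $N=0$ and with weights $1$ and $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cX$ be of type $G=G(12,3)$. Let $\widetilde X\to X^{\mathrm{an}}$ be the analytic covering defined by the universal covering of $G$. Let $E$ be an elliptic curve over $\Q_p$ with good reduction, and put $A=E\times E$. Let $\pi_1(G)$ act on $A$ by
\[
\gamma_1\mapsto-1,\qquad\gamma_2\mapsto g=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Put $Z=(\widetilde X\times A^{\mathrm{an}})/\pi_1(G)$. The projection $f\colon Z\to X^{\mathrm{an}}$ is locally a product with fiber $A^{\mathrm{an}}$. Hence $Z$ is smooth and proper.

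We use the comparison of algebraic and analytic \'etale cohomology for proper morphisms \cite[\S3.7]{Hu}. It shows that
\[
R^b:=R^bf_*\Q_\ell=\textstyle\bigwedge^b\bigl(\mathbb M\otimes H^1(E_{\Qpb},\Q_\ell)\bigr),
\]
where $\mathbb M$ is a local system of rank two on $G$. Over $\Q_\ell(\sqrt5)$, it is the sum of two characters $(-1,\varepsilon^{\pm1})$ with $\varepsilon+\varepsilon^{-1}=3$.

Multiplication by $2$ on the fibers acts on $R^b$ by $2^b$. So the Leray spectral sequence degenerates, and there is a multiplicative Galois-equivariant decomposition
\[
H^n_\et(Z_{\C_p},\Q_\ell)=\bigoplus_{a+b=n}H^a(X_{\Qpb},R^b).
\]
Both characters satisfy \eqref{eq:D}, because $-\frac4{12}+\frac13=0$. By Corollary \ref{cor:pure}, the summand with $a=b=1$ proves (3).

The symmetric matrix $S=\left(\begin{smallmatrix}2&-1\\-1&-2\end{smallmatrix}\right)$ is nondegenerate and satisfies $g^{\mathsf t}Sg=S$. Regard it as a map $A\to A^\vee$, and pull back the Poincar\'e bundle by $(\mathrm{id},S)$. This rigidified line bundle is invariant under $\pi_1(G)$, so it descends to $Z$. Its class $\Theta$ is multiplied by $4$ under multiplication by $2$. Hence $\Theta$ has bidegree $(0,2)$.

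Since $S$ is nondegenerate, $\Theta^j\colon R^{2-j}\to R^{2+j}(j)$ is an isomorphism. Let $h$ be the pullback of the class of an ample line bundle on $X$. Each $R^b$ is geometrically semisimple, so
\[
h\colon H^0(X_{\Qpb},R^b)\to H^2(X_{\Qpb},R^b)(1)
\]
is an isomorphism. Thus $h$ and $\Theta$ are the raising operators of an action of $\mathfrak{sl}_2\times\mathfrak{sl}_2$, with weights $(a-1,b-2)$. Restricting to the diagonal, we see that $h+\Theta$ satisfies hard Lefschetz. This proves (1).

Finally take $\ell=p$ in (1). The Lefschetz isomorphisms are Galois-equivariant. By the Hodge--Tate decomposition for smooth proper rigid spaces \cite{Sc2}, they give $h^{a,b}=h^{3-b,3-a}$. Serre duality gives $h^{3-b,3-a}=h^{b,a}$, which proves (2).
\end{proof}

\end{document}
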